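\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hf}{\frac12}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Row}{\mathcal{R}}
\newcommand{\Dim}{\mathcal{D}}

\title{A bijective proof of the $q$-Nekrasov--Okounkov formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a bijective proof of the $q$-analogue of the Nekrasov--Okounkov hook length formula, of which the original formula is a limit. The bijection is \emph{direct} (no signs appear and no common factor is cancelled) and runs in polynomial time.

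It satisfies an analogue of Schensted's theorem on longest increasing subsequences, which yields a new refinement of the formula. It also gives a perfect sampling algorithm for the associated measure on partitions, and it extends to sums over several partitions.

The construction rests on one observation: the two sides of the formula count the same domino tilings of the plane, read along the two families of diagonals. Each reading is turned into a product by a growth diagram.
\end{abstract}

\section{Introduction}\label{sec:intro}

Hook length formulas occur throughout the combinatorics of partitions, and the search for their bijective proofs has produced some of the basic algorithms of the field. A well-known instance is the formula of Nekrasov and Okounkov \cite{NO}, also obtained by Westbury \cite{Wes} and Han \cite{Han10}, which expands every power of Euler's product:
\begin{equation}\label{eq:NO}
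\sum_{\lambda}T^{|\lambda|}\prod_{s\in\lambda}\Big(1-\frac{z^2}{h(s)^2}\Big)=\prod_{k\ge1}(1-T^k)^{z^2-1}.
\end{equation}
Here $\lambda$ runs over all partitions and $h(s)$ is the hook length of the box $s$. The formula interpolates between the generating function of partitions and the identity $\sum_{\lambda\vdash n}(f^\lambda)^2=n!$, which the Robinson--Schensted correspondence explains. Han \cite[Sections 1 and 2]{Han08} asked for similar combinatorial explanations of \eqref{eq:NO} and of its consequences. To our knowledge no bijective proof has been found, either for \eqref{eq:NO} or for its $q$-analogue.

This $q$-analogue is due to Iqbal, Nazir, Raza and Saleem \cite{INRS} and to Dehaye and Han \cite{DH}. Setting
\[
F(x)=\frac{(1+ux)(1+u^{-1}x)}{(1-x)^2},
\]
it reads (with $u$ replaced by $-u$ compared to \cite{RW})
\begin{equation}\label{eq:qNO}
\sum_{\lambda}T^{|\lambda|}\prod_{s\in\lambda}F\big(q^{h(s)}\big)=\prod_{k\ge1}\frac1{1-T^k}\prod_{i,j,k\ge1}F\big(T^kq^{i+j-1}\big).
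\end{equation}
Formula \eqref{eq:NO} follows by taking $u=-q^z$ and $q\to1$. Both sides of \eqref{eq:qNO} are generating functions of very simple objects. On the left we have a partition with a $2\times2$ array of integers in each box. On the right we have a partition and an unrelated three-dimensional table of such arrays.

Our main result, Theorem~\ref{thm:main}, is an explicit weight-preserving bijection between these two families. It thus proves \eqref{eq:NO} in the sense in which the Hillman--Grassl correspondence \cite{HG} proves the classical hook length formula: the $q$-identity is established bijectively, and a limit is taken afterwards. We do not construct a bijection at $q=1$ itself. The bijection sends the length of a longest chain, on the left, to the largest index $i$ that occurs on the right. This gives a refinement of \eqref{eq:qNO} which appears to be new (Theorem~\ref{thm:chain}).

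The proof has three steps. A growth diagram turns the arrays placed in $\lambda$ into a sequence of interlaced partitions, which we view as the successive diagonals of a domino tiling of the plane. We then read this tiling along the \emph{other} diagonals, and find a second sequence, which starts and ends at $\lambda$. Since it closes up, it can be unwound by a growth diagram drawn on a cylinder, and this produces the right-hand side.

\smallskip
Let us say how this relates to earlier work. The proofs in \cite{Wes,Han10,DH} go through the Macdonald identities, and those of the $(q,t)$-analogue through Macdonald polynomials or vertex operators \cite{RW,CNO}. Borodin \cite[Section 8]{Bor} showed, by a determinant evaluation, that the summands of \eqref{eq:NO} are marginal weights of a periodic Schur process. The closest argument to ours is that of \cite{INRS}. It uses the cyclic symmetry of the topological vertex, which expresses that plane partitions can be sliced in several directions \cite{ORV}. There the two sides are first obtained with a common infinite product, which is then divided out. The tilings used here carry no such factor.

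Our first and third steps use known constructions. The local rules go back to Fomin \cite{Fom}, Gessel \cite{Ges} and Pak and Postnikov \cite{PP}, see also \cite{Kra}. We take them in the form given by Betea, Boutillier, Bouttier, Chapuy, Corteel and Vuleti\'c \cite{BBBCCV}, who combine the primal and dual rules in a single diagram. The coding of tilings by interlaced partitions, and the hook product that counts them, are due to Bouttier, Chapuy and Corteel \cite{BCC}, and extend Young's enumeration of pyramid partitions \cite{You}. The unwinding iterates the skew correspondence of Sagan and Stanley \cite{SS}, as in Langer's bijective treatment of cylindric partitions \cite{Lan}. What is new is the second step, Proposition~\ref{prop:turn}, and the use made of it. We prove everything that we need.

\smallskip
Section~\ref{sec:rem} collects the facts about partitions and growth diagrams used later. The bijection is built in Section~\ref{sec:bij}. Section~\ref{sec:chain} is devoted to longest chains and to sampling, and Section~\ref{sec:several} to sums over several partitions. Open questions are listed in Section~\ref{sec:concl}.

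\section{Reminders on interlaced partitions}\label{sec:rem}

\subsection{Basic definitions}

We draw Young diagrams in English convention, and write $|\lambda|$, $\ell(\lambda)$ and $\lambda'$ for the size, length and conjugate of $\lambda$. We write $\alpha\prec\beta$, or $\beta\succ\alpha$, if $\beta/\alpha$ is a horizontal strip, that is $\beta_1\ge\alpha_1\ge\beta_2\ge\cdots$. We write $\alpha\prec'\beta$, or $\beta\succ'\alpha$, if $\beta/\alpha$ is a vertical strip.

The symbols $\prec,\prec'$ are the \emph{up letters} and $\succ,\succ'$ the \emph{down letters}. Given a word $w=w_1\cdots w_n$ in these letters, a \emph{$w$-sequence} is a sequence of partitions $\pi^0\,w_1\,\pi^1\,w_2\cdots w_n\,\pi^n$. The \emph{size} of a letter in this sequence is the number of boxes of the corresponding strip.

A \emph{Maya diagram} is a subset of a translate of $\Z$ that contains all sufficiently negative points and no sufficiently positive one. Its elements are \emph{particles} and the other points are \emph{holes}. It has a unique \emph{centre} $c$ and a unique \emph{shape} $\pi$ such that the particles and the holes are respectively at
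\begin{equation}\label{eq:maya}
c+\pi_i-i+\tfrac12\quad(i\ge1)\qquad\text{and}\qquad c-\pi'_j+j-\tfrac12\quad(j\ge1).
\end{equation}
We denote by $M(\lambda)\subset\Z+\hf$ the diagram of shape $\lambda$ and centre $0$. The box $(i,j)$ belongs to $\lambda$ if and only if the $j$-th hole $a$ of $M(\lambda)$ and its $i$-th particle $a'$ satisfy $a<a'$. Its hook length is then $a'-a$.

Let $S$ and $\tilde S$ be Maya diagrams on two lattices that differ by a shift of $\hf$. A \emph{particle move} is a bijection from the particles of $S$ to those of $\tilde S$ which displaces each of them by $\pm\hf$. A \emph{hole move} is defined in the same way with holes.

\begin{lem}\label{lem:move}
Let $S,\tilde S$ have centres $c,\tilde c$ and shapes $\pi,\tilde\pi$.
\begin{itemize}
\item A particle move exists if and only if either $\tilde c=c+\hf$ and $\pi\succ'\tilde\pi$, or $\tilde c=c-\hf$ and $\pi\prec'\tilde\pi$.
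\item A hole move exists if and only if either $\tilde c=c-\hf$ and $\pi\succ\tilde\pi$, or $\tilde c=c+\hf$ and $\pi\prec\tilde\pi$.
\end{itemize}
The move is then unique. Exactly $\big||\pi|-|\tilde\pi|\big|$ of the moving points are displaced by $c-\tilde c$, and all the others by $\tilde c-c$.
\end{lem}

\begin{proof}
A move preserves the order of the points. By \eqref{eq:maya}, it displaces the $i$-th particle by $\tilde c-c+\tilde\pi_i-\pi_i$, or the $j$-th hole by $\tilde c-c-\tilde\pi'_j+\pi'_j$. Large indices force $\tilde c-c=\pm\hf$, and the conditions for the other indices are the stated ones.
\end{proof}

\subsection{Local rules}

Fix two partitions $\alpha,\beta$, an up letter $U$ and a down letter $D$. Call an integer $g$ \emph{admissible} if $g\in\N=\{0,1,\dots\}$ when $U,D$ are both primed or both unprimed, and if $g\in\{0,1\}$ otherwise. A \emph{local rule} is a bijection $(\kappa,g)\mapsto\nu$, from the pairs such that $\alpha\,D\,\kappa\,U\,\beta$ and $g$ is admissible, to the partitions such that $\alpha\,U\,\nu\,D\,\beta$, with
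\begin{equation}\label{eq:size}
|\nu|+|\kappa|=|\alpha|+|\beta|+g.
\end{equation}
In words, the size of each of the two letters increases by $g$. We use the rules of \cite[Section 3]{BBBCCV}.

\paragraph{Letters $\prec,\succ$.} The parts $\kappa_i$ and $\nu_{i+1}$ are constrained to the same interval, which goes from $\max(\alpha_{i+1},\beta_{i+1})$ to $\min(\alpha_i,\beta_i)$, while $\nu_1$ is only bounded below by $\max(\alpha_1,\beta_1)$. We may therefore set
\begin{equation}\label{eq:HH}
\nu_1=\max(\alpha_1,\beta_1)+g,\qquad \nu_{i+1}=\max(\alpha_{i+1},\beta_{i+1})+\min(\alpha_i,\beta_i)-\kappa_i .
\end{equation}
The rule for $\prec',\succ'$ is obtained by conjugating all four partitions.

\paragraph{Letters $\prec,\succ'$.} With $\alpha_0=\infty$, the constraints are
\[
\max(\alpha_i,\beta_i)\le\nu_i\le\min(\alpha_{i-1},\beta_i+1),\qquad \max(\alpha_i-1,\beta_{i+1})\le\kappa_i\le\min(\alpha_i,\beta_i).
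\]
Each system has a solution if and only if $\beta_{i+1}\le\alpha_i\le\beta_i+1$ for all $i$, which we assume. Then $\nu_i$ can take two values if $\alpha_i\le\beta_i<\alpha_{i-1}$, and $\kappa_i$ can take two values if $\beta_{i+1}<\alpha_i\le\beta_i$. Call these parts \emph{free}. All other parts are forced, and equal $\max(\alpha_i,\beta_i)$ and $\min(\alpha_i,\beta_i)$ respectively.

Consider the list of conditions
\[
\beta_1<\alpha_0,\quad\alpha_1\le\beta_1,\quad\beta_2<\alpha_1,\quad\alpha_2\le\beta_2,\quad\dots
\]
The first one holds, two consecutive ones never both fail, and eventually exactly the non-strict ones hold. Free parts correspond to pairs of consecutive conditions that both hold. They thus belong alternately to $\nu$ and to $\kappa$, beginning and ending with $\nu$. Let $\kappa_{i_1},\dots,\kappa_{i_r}$ and $\nu_{j_0},\dots,\nu_{j_r}$ be the free parts, by increasing index. We set
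\begin{equation}\label{eq:HV}
\nu_{j_0}=\max(\alpha_{j_0},\beta_{j_0})+g,\qquad \nu_{j_t}=\max(\alpha_{j_t},\beta_{j_t})+\min(\alpha_{i_t},\beta_{i_t})-\kappa_{i_t}\quad(1\le t\le r).
\end{equation}
This is a bijection satisfying \eqref{eq:size}. The rule for $\prec',\succ$ is obtained by exchanging $\alpha$ and $\beta$.

\subsection{Growth diagrams}

A \emph{cell} of a finite word $w$ is a pair formed by an up letter and a later down letter. A \emph{filling} of $w$ assigns an admissible entry to each cell. Let $w^\circ$ be the word obtained by moving all the down letters to the left of all the up letters, keeping the order within each kind.

\begin{prop}\label{prop:growth}
The local rules give a bijection between $w$-sequences with given first and last terms, and pairs formed by a $w^\circ$-sequence with the same first and last terms and a filling of $w$. The size of a letter in the $w$-sequence is its size in the $w^\circ$-sequence plus the sum of the entries of the cells that involve it.
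\end{prop}

\begin{proof}
We pass from $w$ to $w^\circ$ by repeatedly replacing a factor $UD$ by $DU$, and each cell is used once. Each time we apply the inverse of the local rule, which replaces $\nu$ by $\kappa$ and records an entry $g$. The claim on sizes is \eqref{eq:size}.
\end{proof}

Draw $w$ as a path, with an east step for each up letter and a north step for each down letter. The cells are then the boxes of a Young diagram, whose columns are the up letters and whose rows are the down letters. The construction places a partition at each lattice point of this \emph{growth diagram}, independently of the order of the exchanges. Around a cell, $\kappa,\alpha,\beta,\nu$ sit at the north-west, south-west, north-east and south-east corners.

A letter has size zero in the $w$-sequence if and only if it has size zero in the $w^\circ$-sequence and all its entries vanish. In this case the two sides of its row or column carry the same partitions, so that it can be deleted without affecting the rest. Proposition~\ref{prop:growth} therefore applies to infinite words as well, provided that only finitely many sizes and entries are nonzero.

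\section{The bijection}\label{sec:bij}

\subsection{The two sides of the identity}

A \emph{block} is an array
\[
B=\begin{pmatrix}e&g'\\ g&e'\end{pmatrix},\qquad g,g'\in\N,\quad e,e'\in\{0,1\}.
\]
It is a filling of the cells formed by two up letters $\prec,\prec'$ (the columns, in this order) and two down letters $\succ',\succ$ (the rows, in this order). Let $|B|$ be the sum of its entries and $\chi(B)=e-e'$. Then $F(x)=\sum_Bx^{|B|}u^{\chi(B)}$.

\begin{definition}\label{def:objects}
A \emph{decorated partition} $(\lambda,B)$ is a partition $\lambda$ with a block $B_s$ in each box $s$. A \emph{product configuration} $(\nu,C)$ is a partition $\nu$ together with blocks $C_{ijk}$, for $i,j,k\ge1$, of which finitely many are nonzero. Their weights are respectively
\[
T^{|\lambda|}\prod_{s\in\lambda}q^{h(s)|B_s|}u^{\chi(B_s)}\qquad\text{and}\qquad T^{|\nu|}\prod_{i,j,k}\big(T^kq^{i+j-1}\big)^{|C_{ijk}|}u^{\chi(C_{ijk})}.
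\]
\end{definition}

The generating functions of these two families are the two sides of \eqref{eq:qNO}. We connect them through two kinds of sequences of partitions. These depend on two partitions $\lambda$ and $\mu$. Only the case $\mu=\lambda$ is needed before Section~\ref{sec:several}, but the general case is no harder. Throughout, $m,n$ denote integers and $a,b$ elements of $\Z+\hf$.

\paragraph{Column sequences.} Let $\Col(\lambda,\mu)$ be the set of sequences $(\pi^x)_{x\in\hf\Z}$ such that $\pi^x=\emptyset$ for $|x|$ large and, for all $a$,
\[
\begin{cases}\pi^{a-\hf}\succ\pi^a&\text{if }a\in M(\mu),\\ \pi^{a-\hf}\prec\pi^a&\text{otherwise,}\end{cases}
\qquad\qquad
\begin{cases}\pi^{a}\succ'\pi^{a+\hf}&\text{if }a\in M(\lambda),\\ \pi^{a}\prec'\pi^{a+\hf}&\text{otherwise.}\end{cases}
\]
We say that these two letters are at \emph{position} $a$, and we call $w(\lambda,\mu)$ the resulting word. The weight of $\pi$ is
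\[
\wt(\pi)=q^{\sum_m|\pi^m|}\;u^{\sum_a(|\pi^a|-|\pi^{a+\hf}|)}.
\]

\paragraph{Row sequences.} Let $\Row(\lambda,\mu)$ be the set of sequences $(\rho^y)_{y\in\hf\Z}$ such that $\rho^y=\lambda$ for $y\ll0$, $\rho^y=\mu$ for $y\gg0$, and
\[
\rho^{b-\hf}\succ'\rho^b\succ\rho^{b+\hf}\quad(b<0),\qquad\qquad\rho^{b-\hf}\prec'\rho^b\prec\rho^{b+\hf}\quad(b>0).
\]
These two letters are at \emph{position} $b$. The weight of $\rho$ is
\[
\wt(\rho)=q^{\sum_b|b|\cdot\left||\rho^{b+\hf}|-|\rho^{b-\hf}|\right|}\;u^{\sum_b(|\rho^{b-\hf}|-|\rho^{b}|)}.
\]
In both kinds of sequences, the exponent of $u$ is the total size of the letters $\succ'$ minus that of the letters $\prec'$.

\subsection{First step: growing a column sequence}

\begin{prop}\label{prop:first}
There is a bijection between the fillings of $w(\lambda,\mu)$ and $\Col(\lambda,\mu)$. An entry $g$ in a cell whose letters are at positions $a\le a'$ contributes to $\wt(\pi)$ the factor $(q^{a'-a}u^{\delta})^g$, where $\delta=1$ for a cell $(\prec,\succ')$, $\delta=-1$ for a cell $(\prec',\succ)$, and $\delta=0$ otherwise.

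In particular, the decorations $B$ of $\lambda$ are in bijection with $\Col(\lambda,\lambda)$, and $\wt(\pi)=\prod_sq^{h(s)|B_s|}u^{\chi(B_s)}$.
\end{prop}

\begin{proof}
The word starts with infinitely many down letters and ends with infinitely many up letters. They lie in no cell and have size zero, so we discard them. The only $w^\circ$-sequence from $\emptyset$ to $\emptyset$ is the constant one, hence Proposition~\ref{prop:growth} gives the bijection.

The size of each letter is now the sum of its entries, which gives the exponent of $u$. It also shows that $|\pi^x|$ is the sum of the entries of the cells whose up letter comes before $\pi^x$ and whose down letter comes after it. A given cell is counted in this way for $a'-a$ integers $x$.

When $\mu=\lambda$, each hole of $M(\lambda)$ carries the letters $\prec\,\prec'$ and each particle the letters $\succ\,\succ'$. A box of $\lambda$ is a hole $a$ followed by a particle $a'$. It gives four cells, which form a block, and $a'-a$ is its hook length.
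\end{proof}

\subsection{Second step: from columns to rows}

Consider the graph with \emph{white} vertices $(a,n)$ and \emph{black} vertices $(m,b)$, in which two vertices are adjacent when they differ by $(\pm\hf,\pm\hf)$. This is the square lattice turned by $45$ degrees, so its perfect matchings are the domino tilings of the plane. A dimer has \emph{type} $(\xi,\eta)\in\{\pm1\}^2$ if its black end is its white end plus $(\xi/2,\eta/2)$. Given a perfect matching, each vertex receives the type of its dimer.

Let $\sigma_a$, $\tau_a$ and $\varepsilon_a$ equal $+1$ when $a$ belongs to $M(\lambda)$, $M(\mu)$ and $M(\emptyset)$ respectively, and $-1$ otherwise. Thus $\varepsilon_b=+1$ if and only if $b<0$. Let $\Dim(\lambda,\mu)$ be the set of perfect matchings such that, for some $N$:
\begin{itemize}
\item[(B1)] the white vertex $(a,n)$ has type $(+1,\sigma_a)$ if $n<-N$, and type $(-1,\tau_a)$ if $n>N$;
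\item[(B2)] the black vertex $(m,b)$ has type $(\varepsilon_b,+1)$ if $m<-N$, and type $(\varepsilon_b,-1)$ if $m>N$.
\end{itemize}
\emph{Column} $x$ consists of the vertices of abscissa $x$, and its particles are those with $\xi=+1$. \emph{Row} $y$ consists of the vertices of ordinate $y$, and its particles are those with $\eta=+1$. By (B1) every column is a Maya diagram, and by (B2) so is every row. We denote their shapes by $\pi^x$ and $\rho^y$. Finally we put
\[
c_m=\frac12\sum_{a<m}(\sigma_a-\tau_a).
\]
Since $M(\lambda)$ and $M(\mu)$ have the same centre, $c_m=0$ for $|m|$ large.

\begin{prop}\label{prop:turn}
Reading the columns is a bijection $\Dim(\lambda,\mu)\to\Col(\lambda,\mu)$, and reading the rows is a bijection $\Dim(\lambda,\mu)\to\Row(\lambda,\mu)$. The two sequences read from a matching satisfy
\begin{equation}\label{eq:turn}
\wt(\rho)=q^{\hf\sum_mc_m^2}\;u^{-\sum_{a\in M(\lambda)}c_{a+\hf}}\;\wt(\pi).
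\end{equation}
In particular $\wt(\rho)=\wt(\pi)$ when $\mu=\lambda$.
\end{prop}

\begin{proof}
\emph{Columns.} The dimers between columns $a-\hf$ and $a$ are those with $\xi=-1$ that meet either column. They form a hole move, with displacements $-\eta/2$. By (B1), all but finitely many of these equal $-\tau_a/2$. Likewise, the dimers between columns $a$ and $a+\hf$ have $\xi=+1$ and form a particle move with displacements $\eta/2$, all but finitely many of which equal $\sigma_a/2$. By Lemma~\ref{lem:move}, the centre changes by $-\tau_a/2$ and then by $\sigma_a/2$, and the shapes follow the word $w(\lambda,\mu)$.

By (B2), column $m$ is $M(\emptyset)$ for $|m|>N$. Hence column $m$ has centre $c_m$ for all $m$. Moreover $\emptyset\succ\pi^a$ for $a\ll0$ and $\pi^a\prec'\emptyset$ for $a\gg0$, so that $\pi\in\Col(\lambda,\mu)$.

Conversely, let $\pi\in\Col(\lambda,\mu)$, and place on each column the Maya diagram with shape $\pi^x$ and the centre just found. Lemma~\ref{lem:move} gives a unique move of the required kind between any two consecutive columns, and together these moves form a perfect matching. Only finitely many different diagrams occur. So, uniformly in the column, all points far enough from the horizontal axis are displaced like the centre, which is (B1). For $|m|$ large, column $m$ is $M(\emptyset)$ and the adjacent letters have size zero. Thus $\xi=\varepsilon_b$ at $(m,b)$, and $\eta$ equals $\sigma_{m-\hf}$ or $\tau_{m+\hf}$. These signs are $+1$ for $m\ll0$ and $-1$ for $m\gg0$, which is (B2).

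\emph{Rows.} The dimers between rows $b-\hf$ and $b$ have $\eta=+1$ and form a particle move with displacements $\xi/2$. Those between rows $b$ and $b+\hf$ have $\eta=-1$ and form a hole move with displacements $-\xi/2$. By (B2) and Lemma~\ref{lem:move}, the centre changes by $\varepsilon_b/2$ and then by $-\varepsilon_b/2$. The letters are $\succ',\succ$ if $b<0$ and $\prec',\prec$ if $b>0$. By (B1), row $n$ is $M(\lambda)$ for $n<-N$ and $M(\mu)$ for $n>N$. Hence $\rho\in\Row(\lambda,\mu)$, row $n$ has centre $0$, and row $b$ has centre $\varepsilon_b/2$.

Conversely, a sequence $\rho\in\Row(\lambda,\mu)$ with these centres determines a unique perfect matching. Finitely many different diagrams occur, which gives (B2). For $|n|$ large, row $n$ is $M(\lambda)$ or $M(\mu)$ and the adjacent letters have size zero, which gives (B1).

\emph{The exponent of $q$.} By Lemma~\ref{lem:move}, the total size of the two letters of $\rho$ at position $b$ is the number of black vertices $(m,b)$ with $\xi\ne\varepsilon_b$. The exponent of $q$ in $\wt(\rho)$ is therefore the sum of $|b|$ over all such vertices. We compute this sum column by column. If $S$ is the diagram on column $m$, its contribution is
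\[
\sum_bb\,\big(\mathbf 1_{b\in S}-\mathbf 1_{b<0}\big)=\frac{c_m^2}2+|\pi^m|,
\]
because the left-hand side is $c_m^2/2$ for the empty shape and increases by one with each box.

\emph{The exponent of $u$.} Define four functions on the black vertices $(m,b)$:
\[
X=\mathbf 1_{\xi=+1},\qquad Y=\mathbf 1_{\eta=+1},\qquad X_0=\mathbf 1_{b<0},\qquad Y_0=\mathbf 1_{m-\hf\in M(\lambda)}.
\]
Counting the particles that are not displaced like the centre, we get from Lemma~\ref{lem:move}
\[
|\rho^{b-\hf}|-|\rho^b|=\sum_mY(X_0-X),\qquad|\pi^{m-\hf}|-|\pi^m|=\sum_bX(Y_0-Y).
\]
So the exponent of $u$ in $\wt(\rho)$ exceeds that in $\wt(\pi)$ by the sum, over all black vertices, of
\[
YX_0-XY_0=X_0(Y-Y_0)-Y_0(X-X_0).
\]
Both terms on the right have finite support, by (B1) and (B2). On a row $b<0$, the functions $Y$ and $Y_0$ are the indicators of two Maya diagrams of centre $\hf$, so the first term sums to zero. On column $m$, the function $X-X_0$ sums to $c_m$. This proves \eqref{eq:turn}.
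\end{proof}

\begin{rem}
When $\mu=\lambda$, this step amounts to transposing a table of diagonal lengths. For instance, the number of boxes of content $n$ in $\pi^m$ is the number of boxes of content $m$ in $\lambda/\rho^n$. Both are the height function of the tiling at the face $(m,n)$, measured from the tiling whose columns all have empty shape. We will not use this description.
\end{rem}

\subsection{Third step: unwinding a row sequence}

Let $\rho\in\Row(\lambda,\lambda)$ and $\kappa=\rho^0$. As the two ends of $\rho$ agree, we may read it cyclically from $\kappa$: first the up letters, which lead to $\lambda$, then the down letters, which lead back to $\kappa$. Apply Proposition~\ref{prop:growth} to this sequence. The result goes down from $\kappa$ and then up to $\kappa$, with the letters of each kind in their original order. It is thus an element $\tilde\rho$ of $\Row(\kappa,\kappa)$.

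The two up letters at position $i-\hf$ and the two down letters at position $\hf-j$ give four cells, whose entries form a block $W_{ij}$. We write $(\tilde\rho,W)={\tt unwind}(\rho)$ and $|W|=\sum_{i,j}|W_{ij}|$. By Proposition~\ref{prop:growth}, {\tt unwind} is a bijection from $\bigsqcup_\lambda\Row(\lambda,\lambda)$ to the set of pairs formed by an element of $\bigsqcup_\kappa\Row(\kappa,\kappa)$ and a finitely supported table of blocks. The statement on sizes gives
\begin{equation}\label{eq:unwind}
\wt(\rho)=\wt(\tilde\rho)\prod_{i,j}q^{(i+j-1)|W_{ij}|}u^{\chi(W_{ij})},\qquad|\lambda|-|\kappa|=|\kappa|-|\tilde\rho^{\,0}|+|W|.
\end{equation}

\begin{prop}\label{prop:third}
Iterating {\tt unwind} gives a bijection from $\bigsqcup_\lambda\Row(\lambda,\lambda)$ to the set of product configurations. The weight of the image of $\rho\in\Row(\lambda,\lambda)$ is $T^{|\lambda|}\wt(\rho)$.
\end{prop}

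\begin{proof}
Set $\rho_1=\rho$ and $(\rho_{k+1},W^k)={\tt unwind}(\rho_k)$. Let $\lambda^k$ be the partition at the two ends of $\rho_k$, so that $\lambda^{k+1}=\rho_k^0\subseteq\lambda^k$, and let $s_k=|\lambda^k|-|\lambda^{k+1}|$. By \eqref{eq:unwind} we have $s_k=s_{k+1}+|W^k|$. The $s_k$ are thus nonincreasing, and their sum is at most $|\lambda|$. Hence, for $k>|\lambda|$, we have $s_k=0$ and $W^k=0$, and $\rho_k$ is a constant sequence whose value $\nu$ does not depend on $k$. We put $C_{ijk}=W^k_{ij}$. Then
\[
|\lambda|-|\nu|=\sum_ks_k=\sum_kk\,|W^k|,
\]
and the claim on weights follows from \eqref{eq:unwind}.

To invert the map, choose $K$ such that $C_{ijk}=0$ for $k>K$. Start from the constant sequence $\nu$ and apply the inverse of {\tt unwind} with the tables $W^K,\dots,W^1$ in turn. The choice of $K$ is irrelevant, because a constant sequence and the zero table give back the same constant sequence.
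\end{proof}

\subsection{The algorithm}

We can now put the three steps together.

\begin{quote}\small
\textbf{Algorithm} {\tt HookToProduct}\\
\textbf{Input:} a decorated partition $(\lambda,B)$\\
\hspace*{1em}$\pi$ = the column sequence grown from $B$\\
\hspace*{1em}$\rho$ = the row sequence of the matching whose column sequence is $\pi$\\
\hspace*{1em}\textbf{for} $k=1\dots|\lambda|$\\
\hspace*{2em}$(\rho,(C_{ijk})_{i,j})={\tt unwind}(\rho)$\\
\textbf{Output:} $(\nu,C)$, where $\nu$ is the value of the now constant sequence $\rho$, and $C_{ijk}=0$ for $k>|\lambda|$
\end{quote}

\begin{thm}\label{thm:main}
The algorithm {\tt HookToProduct} is a weight-preserving bijection from decorated partitions to product configurations. Consequently \eqref{eq:qNO} and \eqref{eq:NO} hold.
\end{thm}

\begin{proof}
The first assertion is the composition of Propositions~\ref{prop:first}, \ref{prop:turn} and \ref{prop:third}, with $\mu=\lambda$. Summing the weights gives \eqref{eq:qNO}. Expanding $\log F$, we may write its right-hand side as
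\[
\prod_{k\ge1}\frac1{1-T^k}\cdot\exp\bigg(\sum_{k,r\ge1}\frac{T^{kr}}r\,\frac{2-(-u)^r-(-u)^{-r}}{q^r-2+q^{-r}}\bigg).
\]
Set $u=-q^z$ and let $q\to1$ in the coefficient of each power of $T$. The last fraction tends to $-z^2$ and $F(q^h)$ tends to $1-z^2/h^2$, which gives \eqref{eq:NO}.
\end{proof}

\paragraph{Example.} Let $\lambda=(2,1)$. Put $g'=1$ in the box $(1,2)$, put $g=1$ in the box $(2,1)$, and let all other entries vanish. The weight is $T^3q^2$. The column sequence, from $\pi^{-2}$ to $\pi^2$, is
\[
\emptyset\prec(1)\prec'(1)\succ\emptyset\succ'\emptyset\prec\emptyset\prec'(1)\succ(1)\succ'\emptyset.
\]
The row sequence, from $\rho^{-1}$ to $\rho^1$, is
\[
(2,1)\succ'(1,1)\succ(1)\prec'(2)\prec(2,1).
\]
The first unwinding produces $e'=1$ in $C_{111}$ and leaves $(1)\succ'\emptyset\succ\emptyset\prec'\emptyset\prec(1)$. The second produces $e=1$ in $C_{112}$ and leaves the constant sequence $\nu=\emptyset$. The weight is $(Tqu^{-1})(T^2qu)=T^3q^2$, as it should be.

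\begin{prop}\label{prop:comp}
On objects whose weight has degree $n$ in $T$ and $d$ in $q$, the bijection and its inverse are computable in time polynomial in $n+d$.
\end{prop}

\begin{proof}
The first step applies $4n$ local rules, to partitions of size at most $d$. Conditions (B1) and (B2) hold with $N=O(n+d)$, so the second step only involves a square of this side. In the third step, the letters of nonzero size are at positions $|b|\le d$. There are thus $n$ rounds of $O(d^2)$ local rules, applied to partitions of size at most $n$.
\end{proof}

\section{Longest chains and random decorated partitions}\label{sec:chain}

Replace each box of a decorated partition $(\lambda,B)$ by its block. We obtain a filling of a diagram with $2\ell(\lambda)$ rows and $2\lambda_1$ columns. This is the growth diagram of the first step, and its primed letters are the odd rows and the even columns.

\begin{definition}
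A \emph{chain} is a sequence of cells of this diagram such that the row and column indices are weakly increasing, no cell occurs more often than its entry, and no odd row or even column occurs twice. We denote by $L(\lambda,B)$ the maximal length of a chain.
\end{definition}

To follow this statistic we adjust one local rule. Consider the rule \eqref{eq:HH} in the case $\ell(\alpha)=\ell(\beta)=l\ge1$. With $v=\min(\alpha_l,\beta_l)$ and $x=v-\kappa_l$, it gives the pair $(\nu_1-\max(\alpha_1,\beta_1),\nu_{l+1})$ the value $(g,x)\in\N\times\{0,\dots,v\}$. Give it instead the value
\[
(g-1,x+1)\ \text{ if $g>0$ and $x<v$},\qquad(g+x,0)\ \text{ otherwise},
\]
and change nothing else. This permutes cyclically the pairs with a given sum, so we still have a local rule. It satisfies
\begin{equation}\label{eq:length}
\ell(\nu)=\max\big(\ell(\alpha),\ell(\beta),\ell(\kappa)+\min(g,1)\big).
\end{equation}
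Indeed, in the modified case, $\nu_{l+1}>0$ if and only if $g>0$ and $\kappa_l>0$. If $\ell(\alpha)\ne\ell(\beta)$, both sides equal $\min(\ell(\alpha),\ell(\beta))+1$. If $\alpha=\beta=\emptyset$, then $\nu=(g)$.

In this section we use the conjugate of the modified rule for the letters $\prec',\succ'$ in the first step. Theorem~\ref{thm:main} is unaffected, since its proof works for any choice of local rules.

\begin{thm}\label{thm:chain}
If $(\lambda,B)$ is mapped to $(\nu,C)$, then $L(\lambda,B)$ is the largest $i$ such that some block $C_{ijk}$ is nonzero (and is $0$ if there is none). Consequently, for every integer $A\ge0$,
\begin{equation}\label{eq:bounded}
\sum_{\substack{(\lambda,B)\\ L(\lambda,B)\le A}}T^{|\lambda|}\prod_{s\in\lambda}q^{h(s)|B_s|}u^{\chi(B_s)}=\prod_{k\ge1}\frac1{1-T^k}\prod_{i=1}^A\prod_{j,k\ge1}F\big(T^kq^{i+j-1}\big).
\end{equation}
\end{thm}

\begin{proof}
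By \eqref{eq:HH}, \eqref{eq:HV} and \eqref{eq:length}, the first parts around a cell with entry $g$ satisfy
\[
\nu_1=\begin{cases}
\max(\alpha_1,\beta_1)+g&\text{for }(\prec,\succ),\\
\max(\alpha_1,\beta_1+g)&\text{for }(\prec,\succ'),\\
\max(\alpha_1+g,\beta_1)&\text{for }(\prec',\succ),\\
\max(\alpha_1,\beta_1,\kappa_1+\min(g,1))&\text{for }(\prec',\succ').
\end{cases}
\]
For the second line, note that $j_0=1$ if $\alpha_1\le\beta_1$, and that $\nu_1=\alpha_1=\beta_1+1$ otherwise.

The maximal length of a chain lying to the north-west of a lattice point obeys the same recursion. Indeed, the part of a chain that precedes the cell at hand avoids either its row or its column, and if the chain uses the cell, this part must avoid whichever of the two is primed. Both quantities vanish on the north and west sides of the diagram, so they agree everywhere. In particular $\pi^m_1\le L(\lambda,B)$ for all $m$. If the last cell of a chain has its letters at positions $a<a'$, then the whole chain lies to the north-west of the point carrying $\pi^m$, for any integer $m$ between $a$ and $a'$. Hence $L(\lambda,B)=\max_m\pi_1^m$.

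Column $m$ has centre $0$, so $\pi^m_1\le A$ if and only if it has no particle at a height $b>A$. By the proof of Proposition~\ref{prop:turn}, this holds for all $m$ if and only if all the letters of $\rho$ at positions $b>A$ have size zero. Finally, by Proposition~\ref{prop:growth}, the total size of the two letters of $\rho$ at position $i-\hf$ is $\sum_{j,k}|C_{ijk}|$. Therefore $L(\lambda,B)\le A$ if and only if $C_{ijk}=0$ for all $i>A$.
\end{proof}

Now let $0<T,q<1$ and $u>0$, and draw a decorated partition with probability proportional to its weight. Then $\lambda$ follows the \emph{$q$-Nekrasov--Okounkov measure}, given by the summands of \eqref{eq:qNO}. Conditionally on $\lambda$, the entries of $B$ are independent geometric and Bernoulli variables, and $L$ is a last passage time. By \eqref{eq:bounded}, its law is
\[
\mathbb P(L\le A)=\prod_{i>A}\ \prod_{j,k\ge1}F\big(T^kq^{i+j-1}\big)^{-1}.
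\]

\begin{rem}
The bijection also gives a perfect sampling algorithm for this measure. In a random product configuration, the multiplicities of the parts of $\nu$ and the entries of $C$ are independent geometric and Bernoulli variables. Their probabilities of being nonzero are summable, so they can be drawn by first drawing the index of the last nonzero one, as in \cite[Section 5]{BBBCCV}. Inverting the third step then returns $\lambda$, without rejection.
\end{rem}

\section{Sums over several partitions}\label{sec:several}

We now allow $\mu\ne\lambda$. Let $Z_{\lambda\mu}(u)$ be the sum of $\wt(\rho)$ over $\Row(\lambda,\mu)$. Listing the four kinds of cells of $w(\lambda,\mu)$, we see that Propositions~\ref{prop:first} and~\ref{prop:turn} prove bijectively that
\begin{equation}\label{eq:Z}
Z_{\lambda\mu}(u)=q^{\hf\sum_mc_m^2}\,u^{-\sum_{a\in M(\lambda)}c_{a+\hf}}\;
\frac{\displaystyle\prod_{\substack{a\notin M(\mu),\ a'\in M(\lambda)\\ a\le a'}}\!\!(1+uq^{a'-a})\prod_{\substack{a\notin M(\lambda),\ a'\in M(\mu)\\ a<a'}}\!\!(1+u^{-1}q^{a'-a})}{\displaystyle\prod_{s\in\lambda}(1-q^{h(s)})\prod_{s\in\mu}(1-q^{h(s)})}.
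\end{equation}
Up to normalization, this is the case $t=q$ of the formula of Carlsson, Nekrasov and Okounkov for the matrix elements of their vertex operator \cite{CNO}. Traces of products of such operators have product expansions, see for instance \cite{CNO,IKS}, and the third step proves these bijectively too.

\begin{thm}\label{thm:several}
Let $r\ge1$ and read the indices of $\lambda^p$, $T_p$ and $u_p$ modulo $r$. Put $G_{v,u}(x)=\frac{(1+ux)(1+x/v)}{(1-x)(1-ux/v)}$. Then growth diagrams give a weight-preserving bijection proving
\[
\sum_{\lambda^1,\dots,\lambda^r}\ \prod_{p=1}^rT_p^{|\lambda^p|}Z_{\lambda^p\lambda^{p+1}}(u_p)=\prod_{k\ge1}\frac1{1-(T_1\cdots T_r)^k}\ \prod_{p=1}^r\ \prod_{p'\ge p}\ \prod_{i,j\ge1}G_{u_{p-1},u_{p'}}\big(T_p\cdots T_{p'}\,q^{i+j-1}\big).
\]
\end{thm}

\begin{proof}
The left-hand side counts periodic concatenations of row sequences. Let $U_p$ be the run of up letters ending at $\lambda^p$, and $D_p$ the run of down letters starting from it. Their primed letters carry the factors $u_{p-1}^{-1}$ and $u_p$. In round $k$, we use Proposition~\ref{prop:growth} to exchange each $U_p$ with the run $D_{p'}$ that follows it, where $p'=p+k-1$. Let $f(p,p')$ be the size of the partition between these two runs before the exchange, and $W^{p,p'}$ the table of blocks produced. The generating function of the block $W^{p,p'}_{ij}$, with an extra factor $t$ per unit of its entries, is $G_{u_{p-1},u_{p'}}(tq^{i+j-1})$.

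The three other corners of this growth diagram carry partitions which lie between an up run and a down run in the next two rounds. This gives
\[
f(p,p')-f(p-1,p')-f(p,p'+1)+f(p-1,p'+1)=|W^{p,p'}|.
\]
The sum $\sum_{p=1}^rf(p,p+k-1)$ decreases strictly with $k$ as long as some letter has nonzero size. So after finitely many rounds all the partitions are equal to a single $\nu$. Summing the last display over $p\le p_0\le p'$, we obtain
\[
|\lambda^{p_0}|=|\nu|+\sum_{p\le p_0\le p'}|W^{p,p'}|.
\]
Hence $\nu$ receives the weight $(T_1\cdots T_r)^{|\nu|}$, and the extra factor for $W^{p,p'}$ is $t=T_p\cdots T_{p'}$. The map is inverted as in Proposition~\ref{prop:third}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the two sides of the $q$-Nekrasov--Okounkov formula enumerate one family of domino tilings, and we have turned this into a direct bijection. It explains the formula, refines it by a last passage time, and samples the associated measure.

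Two questions remain open. First, one has $F(x)=1+(u+2+u^{-1})\,x/(1-x)^2$, so that \eqref{eq:qNO} is also an identity with nonnegative coefficients in the variable $u+2+u^{-1}$. A bijection preserving the number of nonzero blocks would explain this. Ours does not preserve it in general. Such a bijection could be a step towards one at $q=1$, and in particular towards the marked Robinson--Schensted correspondence requested in \cite{Han08}.

Second, the $(q,t)$-analogue of \cite{RW} also has nonnegative coefficients after the change $u\to-u$. The first and third steps accept separate parameters for the up and down letters, but the resulting weights no longer match in the second step. It would be interesting to find a replacement for it.

\end{document}
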